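\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Om}[1]{\Omega^{#1}_{\con(q)}}
\newcommand{\HdR}[1]{H^{#1}_{\dR,\con(q)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{finrem}[lemma]{Final Remark}

\begin{document}

\title{A Short Proof of the Constructible de Rham Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber, Kaiser and Oswal showed that the constructible differential forms on a globally subanalytic $C^p$-manifold compute its singular cohomology. We give a short proof of their theorem, including the $C^1$-case and the sheaf-theoretic version. The only results needed from tame geometry are cell decomposition, polynomial boundedness and the stability of constructible functions under integration.
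\end{abstract}

\maketitle

\section*{Introduction}

Globally subanalytic differential forms do not satisfy the de Rham theorem: on the interval $(0,1)$ the form $dx/x$ has no globally subanalytic primitive. Adjoining logarithms leads to the constructible functions of Cluckers and Miller \cite{CM}, which are stable under parametric integration. Huber, Kaiser and Oswal \cite{HKO} proved that this enlargement suffices. For a globally subanalytic $C^p$-manifold and finite $q<p$, integration pairs the cohomology of the constructible $C^q$-forms perfectly with singular homology \cite[Theorem~6.4]{HKO}. The hypercohomology of the corresponding complex of sheaves is singular cohomology, even for analytic forms \cite[Theorem~7.13]{HKO}.

Their two proofs, the only ones known to us, rest on functoriality and homotopy invariance. For $q=0$ these are obtained from stratifications and a study of forms along the boundaries of strata. Between them, the proofs also use Wilkie's covering by open cells \cite{Wil}, the approximation theorem of A.~and G.~Valette \cite{VV}, two theorems on $C^1$-triangulations \cite{CP,Paw}, definable normality together with a theorem on zero sets, and the stability of constructible functions under differentiation \cite{Kai}.

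We prove both statements, as Theorem~\ref{thm:main} and Theorem~\ref{thm:sheaf}, without any of these tools. The argument has three steps.

First, every globally subanalytic open set is a finite union of \emph{copies of $\R^n$}. This is seen by thickening cells, and it also provides the cut-off functions that we need.

Second, on $\R^n$ the differential of \cite{HKO} is the \emph{distributional derivative}, so it commutes with mollification. Functoriality, Stokes' theorem and the Poincar\'e lemma then follow from their smooth versions by taking limits, for all $q$ at once.

Third, we run the Mayer--Vietoris argument by \emph{induction on the cohomological degree}. Then nothing has to be known about the intersections of the sets in the cover, and homotopy invariance is not needed. The same induction compares subanalytic with ordinary singular cohomology and gives finite dimensionality.

Each step has precedents. For Nash manifolds, finite covers by copies of $\R^n$ are due to Shiota \cite[Theorem~I.5.12]{Shi}, see also \cite{FGR}. They appear in the work of Aizenbud and Gourevitch \cite{AG} on the de Rham theorem with Schwartz coefficients. Our Lemma~\ref{lem:zero} is a version for abstract manifolds of the zero set theorem \cite[Theorem~C.11]{DM}, proved by the familiar device of taking high powers. The treatment of continuous forms by smooth approximation goes back to Whitney \cite[Chapter~III, \S\S16--17]{Whi}, and weak differentials on subanalytic manifolds are used by G.~Valette \cite{ValLp}. The cut-off argument in Proposition~\ref{prop:weak} comes from the theory of removable singularities, compare \cite{HP}. The induction on the degree is an elementary case of the argument of Brown and Gersten \cite{BG}. With \cite{HKO} we share the definitions, the use of \cite{CM} to produce primitives, and the Mayer--Vietoris sequences.

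Section~1 recalls the definitions and states the three results that we quote from tame geometry. Sections~2, 3 and~4 carry out the three steps, and Section~5 deduces the statement about sheaves.

\section{Setting}

\subsection{Notations and Preliminaries}

Throughout, \emph{definable} means globally subanalytic. A function on a definable set is \emph{constructible} if it lies in the algebra generated by the definable functions and the logarithms of the positive definable functions. Constructibility is preserved by precomposition with definable maps and can be tested on a finite definable cover. We use the following facts.

\begin{itemize}
\item[(A)] \emph{Analytic cell decomposition} (see \cite[Section~4]{DM}, \cite[Chapter~1]{Val}). A definable set has a finite partition into analytic cells, and this can be chosen such that finitely many given definable functions are analytic on each cell. Up to a permutation of the coordinates, a $d$-dimensional analytic cell in $\R^n$ is the graph of a definable analytic map $C'\to\R^{n-d}$, where $C'\subset\R^d$ is open and definably analytically diffeomorphic to $\R^d$. As a consequence of cell decomposition, the members of a definable family of sets have a bounded number of connected components.

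\item[(B)] \emph{Polynomial boundedness} \cite{vdD}. If $F\subset\R^m$ is closed and definable and $f:F\to\R$ is continuous and definable, then $|f(x)|\le(2+|x|^2)^N$ on $F$ for some $N\in\N$. (This is the usual statement in one variable, applied to $t\mapsto\max\{|f(x)| : x\in F,\ |x|\le t\}$.)

\item[(C)] \emph{Stability under integration} \cite[Theorem~1.3]{CM}. If $f:\R^n\times\R\to\R$ is constructible and $f(x,\cdot)$ is integrable for every $x$, then $x\mapsto\int_\R f(x,t)\,dt$ is constructible.
\end{itemize}

A property holds \emph{generically} on a definable open subset of $\R^n$ if it holds on a dense definable open subset. By (A) the exceptional set has measure zero, and definable maps and constructible functions are generically analytic.

\subsection{Manifolds and differential forms}

Let $p\in\N\cup\{\infty,\omega\}$ and $0\le q\le p-1$, where $\infty-1=\infty$ and $\omega-1=\omega$. We fix a \emph{definable $C^p$-manifold} $X$ of dimension $n$. This is a Hausdorff space with a finite atlas of charts onto definable open subsets of $\R^n$ whose transition maps are definable and $C^p$. No embedding into a Euclidean space is assumed. A subset or a map is definable if it is so in the charts. A differential form is constructible if its coefficients in the charts are.

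\begin{defn}[{\cite[Section~2]{HKO}}]
The space $\Om{k}(X)$ consists of the constructible $k$-forms $\alpha$ of class $C^q$ for which there is a constructible $(k+1)$-form $\eta$ of class $C^q$ with $d\alpha=\eta$ generically in every chart. We put $D\alpha:=\eta$.
\end{defn}

The condition does not depend on the charts, since transition maps are generically analytic. By continuity $\eta$ is unique, and for $q>0$ it equals $d\alpha$ everywhere. The usual rules of calculus hold generically. Hence $D\alpha\in\Om{k+1}(X)$ and $D(D\alpha)=0$, and for a definable $C^{q+1}$-function $\chi$ we have $\chi\alpha\in\Om{k}(X)$ with $D(\chi\alpha)=d\chi\wedge\alpha+\chi D\alpha$. Elements of $\Om{k}$ glue along finite definable open covers. The cohomology of the complex $(\Om{\bullet}(X),D)$ is denoted by $\HdR{\bullet}(X)$.

\subsection{Simplices}

A \emph{definable $C^1$-simplex} is a definable map from the standard simplex $\Delta^k\subset\R^k$ to $X$ which extends, near every point, to a $C^1$-map on an open subset of $\R^k$. (The proofs are the same if one asks for a single extension, or for a definable one.) These simplices span a subcomplex $S^\sub_\bullet(X)$ of the real singular chain complex $S_\bullet(X)$. We write $H_\bullet^{\sing,\sub}(X,\R)$ for its homology, and $S_\sub^\bullet(X)$ and $S^\bullet(X)$ for the duals of the two complexes.

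\section{Geometric Preparations}

A \emph{ball} in $X$ is a definable open subset that is definably $C^p$-diffeomorphic to $\R^n$.

\begin{lemma}\label{lem:balls}
Every definable open subset $U\subset X$ is a finite union of balls.
\end{lemma}

\begin{proof}
As the atlas is finite, we may assume that $U\subset\R^n$. By (A) it suffices to find, for each analytic cell $C\subset U$, a ball between $C$ and $U$. After permuting the coordinates, $C$ is the image of
\[
\gamma:\R^d\to\R^d\times\R^{n-d},\qquad x\mapsto\big(\psi(x),g(x)\big),
\]
where $g$ is definable and analytic and $\psi$ is a definable analytic diffeomorphism onto an open subset of $\R^d$. The function $\delta(x)=\min\{1,\operatorname{dist}(\gamma(x),\R^n\setminus U)\}$ is positive, continuous and definable. By (B), applied to $1/\delta$, there is $N$ such that $\varepsilon(x):=(2+|x|^2)^{-N}\le\delta(x)$ for all $x$. Then
\[
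(x,y)\mapsto\Big(\psi(x),\ g(x)+\varepsilon(x)\frac{y}{\sqrt{1+|y|^2}}\Big)
\]
is a definable analytic diffeomorphism of $\R^d\times\R^{n-d}$ onto an open set that contains $C$ and lies in $U$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $r\le p$ be finite. For every definable open $U\subset X$ there is a definable $C^r$-function $u:X\to[0,\infty)$ with $U=\{u>0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balls} and taking sums, we may assume that $U$ is a ball, with chart $\phi:U\to\R^n$. Put $w=1/(1+|\phi|^2)$ on $U$ and $w=0$ elsewhere. For $c>0$ the set $\{w\ge c\}$ is compact, hence closed in the Hausdorff space $X$. So $w$ is continuous. We show that $u=w^N$ is $C^r$ for all large $N$. This can be checked on each of finitely many balls covering $X$. We identify such a ball with $\R^n$ and put $O=\{x\in\R^n : w(x)>0\}$.

The set $\{(x,t) : t\,w(x)=1\}$ is closed in $\R^{n+1}$. Applying (B) on this set, we find $M$ with
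\[
|\partial^\mu w(x)|\le\big(2+|x|^2+w(x)^{-2}\big)^M\qquad(x\in O,\ |\mu|\le r).
\]
On bounded subsets of $O$ the right hand side is at most a constant times $w^{-2M}$. By the product rule, the derivatives of $w^N$ of order at most $r$ are bounded there by a constant times $w^{N-r(2M+1)}$. For $N>r(2M+1)$ they therefore extend continuously by zero to $\R^n$.

Let $f$ be one of these extensions, of order less than $r$, and let $a\notin O$. For $x\in O$ we apply the mean value theorem between $x$ and the nearest point of $[a,x]\setminus O$. This gives $|f(x)|\le|x-a|\sup_{[a,x]\cap O}|df|=o(|x-a|)$ as $x\to a$. So $f$ is differentiable at $a$ with derivative zero. Hence $w^N$ is $C^r$.
\end{proof}

For finite $r$ we fix a piecewise polynomial $C^r$-function $\theta_r:\R\to[0,1]$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$.

\section{Basic Results}

\subsection{Smooth approximation}

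The following proposition is only needed for $q=0$, being clear for $q>0$.

\begin{prop}\label{prop:weak}
Let $\alpha\in\Om{k}(\R^n)$. Then $d\alpha=D\alpha$ in the sense of distributions.
\end{prop}

\begin{proof}
We may assume that $k<n$. Let $G\subset\R^n$ be a dense definable open set on which $\alpha$ is $C^1$ with $d\alpha=D\alpha$. Let $\varphi$ be a smooth $(n-k-1)$-form with compact support in a bounded open cube $Q$. The form $\beta=\alpha\wedge\varphi$ is continuous on $\R^n$. On $G$ it is $C^1$, with bounded differential
\[
d\beta=D\alpha\wedge\varphi+(-1)^k\alpha\wedge d\varphi .
\]
Since $\R^n\setminus G$ has measure zero, we have to show that $\int_Gd\beta=0$.

By Lemma~\ref{lem:zero} we can write $G=\{u>0\}$ with a definable $C^1$-function $u\ge0$. The $C^1$-functions $\chi_t=\theta_1(tu)$, $t>0$, form a definable family. Each of them vanishes near $\R^n\setminus G$, and $\chi_t\to1$ pointwise on $G$ as $t\to\infty$. On a line parallel to the $i$-th axis, the set where $\partial_i\chi_t\ne0$ consists of at most $m$ intervals, where by (A) the bound $m$ is independent of $t$ and of the line. On each of these intervals $\chi_t$ is monotone with values in $[0,1]$. So the integral of $|\partial_i\chi_t|$ over the line is at most $m$. By Fubini's theorem there is a constant $c$ with $\sum_i\int_Q|\partial_i\chi_t|\le c$ for all $t$.

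Let $\beta'$ be any smooth $(n-1)$-form with compact support in $Q$. Both $\beta'$ and $\chi_t(\beta-\beta')$ are compactly supported $C^1$-forms on $\R^n$, so their differentials have integral zero. With dominated convergence we obtain
\begin{align*}
\Big|\int_Gd\beta\Big|=\Big|\int_Gd(\beta-\beta')\Big|
&=\lim_{t\to\infty}\Big|\int_G\chi_t\,d(\beta-\beta')\Big|\\
&=\lim_{t\to\infty}\Big|\int_Qd\chi_t\wedge(\beta-\beta')\Big|\le c\,\|\beta-\beta'\|_\infty .
\end{align*}
As $\beta$ is continuous with compact support in $Q$, the last term can be made arbitrarily small.
\end{proof}

\begin{cor}\label{cor:approx}
Let $\alpha$ and $\eta$ be constructible $C^q$-forms on $\R^n$ of degrees $k$ and $k+1$. The following are equivalent:
\begin{itemize}
\item[(1)] $\alpha\in\Om{k}(\R^n)$ and $D\alpha=\eta$.
\item[(2)] There are smooth forms $\alpha_j$ with $\alpha_j\to\alpha$ and $d\alpha_j\to\eta$ locally uniformly.
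\end{itemize}
If these conditions hold and $\eta=0$, the $\alpha_j$ can be chosen closed.
\end{cor}

\begin{proof}
Assume (1). Let $(\rho_j)$ be a sequence of compactly supported mollifiers and put $\alpha_j=\rho_j*\alpha$. Proposition~\ref{prop:weak} gives $d\alpha_j=\rho_j*\eta$, whence (2) and the last assertion. Conversely, (2) implies $d\alpha=\eta$ in the sense of distributions. So the equality holds classically on every open set where $\alpha$ is $C^1$, and hence generically.
\end{proof}

The $\alpha_j$ need not be constructible. They serve only to verify identities.

\subsection{Functoriality and Stokes' Theorem}

\begin{prop}\label{prop:stokes}
Let $\alpha\in\Om{k}(X)$.
\begin{itemize}
\item[(1)] If $f:Y\to X$ is a definable $C^p$-map of definable $C^p$-manifolds, then $f^*\alpha\in\Om{k}(Y)$ and $Df^*\alpha=f^*D\alpha$.
\item[(2)] If $\sigma:\Delta^{k+1}\to X$ is a definable $C^1$-simplex, then $\int_\sigma D\alpha=\int_{\partial\sigma}\alpha$.
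\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $X=\R^n$, and let $f:O\to\R^n$ be a $C^1$-map on an open subset of some $\R^m$. Choose smooth maps $f_j$ converging to $f$ locally uniformly together with their first derivatives, and choose $\alpha_j$ as in Corollary~\ref{cor:approx}. Then, locally uniformly on $O$,
\begin{equation}\label{eq:limit}
f_j^*\alpha_j\to f^*\alpha\qquad\text{and}\qquad d(f_j^*\alpha_j)=f_j^*d\alpha_j\to f^*D\alpha .
\end{equation}

(1) The forms $f^*\alpha$ and $f^*D\alpha$ are constructible and $C^q$. By Lemma~\ref{lem:balls} we can cover $Y$ by finitely many balls, each mapped into a ball of $X$. On each of them the claim follows from \eqref{eq:limit} and Corollary~\ref{cor:approx}.

(2) Both sides are unchanged by barycentric subdivision. So we may assume that $\sigma$ extends to a $C^1$-map $f$ from an open neighbourhood of $\Delta^{k+1}$ to a ball. Apply the classical Stokes formula to $f_j^*\alpha_j$ and pass to the limit by \eqref{eq:limit}.
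\end{proof}

\subsection{The Poincar\'e Lemma}

\begin{prop}\label{prop:poincare}
Let $B$ be a ball. Then $\HdR{0}(B)=\R$ and $\HdR{k}(B)=0$ for $k>0$.
\end{prop}

\begin{proof}
We may assume that $B=\R^n$. Let $\alpha\in\Om{k}(\R^n)$ with $D\alpha=0$. By Corollary~\ref{cor:approx} it is a locally uniform limit of closed smooth forms $\alpha_j$. If $k=0$, the $\alpha_j$ are constant and so is $\alpha$. If $k>0$, consider the classical operator
\[
(K\alpha)_x(v_1,\dots,v_{k-1})=\int_0^1t^{k-1}\alpha_{tx}(x,v_1,\dots,v_{k-1})\,dt .
\]
The form $K\alpha$ is $C^q$, being the integral of a $C^q$-family over a compact interval. It is constructible by (C). The smooth Poincar\'e lemma gives $dK\alpha_j=\alpha_j$. Thus $K\alpha_j\to K\alpha$ and $dK\alpha_j\to\alpha$ locally uniformly. By Corollary~\ref{cor:approx} we have $K\alpha\in\Om{k-1}(\R^n)$ and $DK\alpha=\alpha$.
\end{proof}

\section{Constructible de Rham Theorem}

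\begin{defn}
Let $F$ be a presheaf of cochain complexes of real vector spaces on the definable open subsets of $X$. Assume that $F(\emptyset)=0$ and that $F$ vanishes below some fixed degree. We say that $F$ has the \emph{Mayer--Vietoris property} if, for all definable open $U$ and $V$, the difference of the restriction maps
\[
F(U)\oplus F(V)\to F(U\cap V)
\]
is surjective and the natural map from $F(U\cup V)$ to its kernel is a quasi-isomorphism.
\end{defn}

\begin{lemma}\label{lem:induction}
Let $F$ and $F'$ have the Mayer--Vietoris property.
\begin{itemize}
\item[(1)] If the cohomology groups of $F(U)$ are zero (respectively finite dimensional) for all balls $U$, then they are so for all definable open $U$.
\item[(2)] If a morphism $F\to F'$ is a quasi-isomorphism on all balls, then it is one on all definable open sets.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We use induction on the degree $k$, starting in a degree where $F$ vanishes. Assume the claim in degree $k-1$ for \emph{all} definable open sets. For every definable open $U$ and every ball $B$ we have an exact sequence
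\[
H^{k-1}(F(U\cap B))\to H^k(F(U\cup B))\to H^k(F(U))\oplus H^k(F(B)).
\]
So the claim in degree $k$ passes from $U$ to $U\cup B$. It holds for the empty set, hence by Lemma~\ref{lem:balls} for every definable open set.

(2) The mapping cone of $F\to F'$ has the Mayer--Vietoris property. Indeed, its difference map is surjective, the kernel is the cone of the map between the kernels for $F$ and $F'$, and the five lemma applies. Now use (1) for the cone.
\end{proof}

\begin{lemma}\label{lem:forms}
If $q$ is finite, then $\Om{\bullet}$ has the Mayer--Vietoris property.
\end{lemma}

\begin{proof}
Since forms glue, the kernel of the difference map is $\Om{\bullet}(U\cup V)$. To see surjectivity, use Lemma~\ref{lem:zero} to write $U=\{u>0\}$ and $V=\{v>0\}$ with definable $C^{q+1}$-functions $u,v\ge0$. On $U\cup V$ put
\[
\chi=\theta_{q+1}\Big(\frac{v}{u+v}\Big).
\]
Then $\chi=0$ on the definable open neighbourhood $\{2v<u\}$ of $U\setminus V$, and $\chi=1$ on the definable open neighbourhood $\{2u<v\}$ of $V\setminus U$. Given $\alpha\in\Om{k}(U\cap V)$, extension by zero therefore turns $\chi\alpha$ into an element of $\Om{k}(U)$ and $(\chi-1)\alpha$ into an element of $\Om{k}(V)$. Their difference on $U\cap V$ is $\alpha$.
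\end{proof}

\begin{lemma}\label{lem:chains}
The presheaves $S^\bullet$ and $S^\bullet_\sub$ have the Mayer--Vietoris property. On a ball their cohomology is $\R$, concentrated in degree $0$.
\end{lemma}

\begin{proof}
We check that the classical proofs for $S^\bullet$ apply to $S^\bullet_\sub$. The difference map is surjective because cochains extend by zero, and its kernel is dual to $S_\bullet(U)+S_\bullet(V)$. The inclusion of this complex into $S_\bullet(U\cup V)$ is a chain homotopy equivalence, by iterated barycentric subdivision \cite[Proposition~2.21]{Hat}. The homotopy inverse and the homotopy constructed there send a simplex $\sigma$ to linear combinations of simplices $\sigma\circ a$, with $a$ an affine map between standard simplices. So they preserve definable $C^1$-chains.

On $\R^n$, the prism operator \cite[proof of Theorem~2.10]{Hat} of the homotopy $(x,t)\mapsto tx$ is a chain homotopy between the identity and the map induced by the constant map $0$. It sends a $k$-simplex $\sigma$ to a signed sum of simplices $s\mapsto b(s)\,\sigma(a(s))$, where $(a,b):\Delta^{k+1}\to\Delta^k\times[0,1]$ is affine. So it preserves definable $C^1$-chains as well. Hence both complexes have the cohomology of a point.
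\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be a globally subanalytic $C^p$-manifold and let $0\le q\le p-1$ be finite. For every $k$ the pairing
\[
\HdR{k}(X)\times H_k^{\sing,\sub}(X,\R)\to\R,\qquad([\alpha],[\sigma])\mapsto\int_\sigma\alpha,
\]
is a perfect pairing of finite dimensional vector spaces. It induces an isomorphism $\HdR{k}(X)\cong H^k_\sing(X,\R)$, which is functorial for globally subanalytic $C^p$-maps.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:stokes}\,(2), integration and restriction of cochains define morphisms of presheaves of complexes
\[
\Om{\bullet}\longrightarrow S^\bullet_\sub\longleftarrow S^\bullet .
\]
All three presheaves have the Mayer--Vietoris property, by Lemmas~\ref{lem:forms} and~\ref{lem:chains}. On a ball, the cohomology of each consists of the constants in degree $0$, by Proposition~\ref{prop:poincare} and Lemma~\ref{lem:chains}, and both morphisms preserve the constants. By Lemma~\ref{lem:induction} both morphisms are quasi-isomorphisms on $X$, and the cohomology groups are finite dimensional. Since $H^k(S^\bullet_\sub(X))$ is the dual of $H_k^{\sing,\sub}(X,\R)$, the pairing is perfect. Functoriality follows from Proposition~\ref{prop:stokes}\,(1) and the identity $\int_\sigma f^*\alpha=\int_{f\circ\sigma}\alpha$.
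\end{proof}

If $X$ is analytic, the classical de Rham theorem now identifies $\HdR{\bullet}(X)$, for every finite $q$, with the cohomology of the smooth forms.

\section{Sheaf-theoretic approach}

Let $X_\sub$ be the site of the definable open subsets of $X$ with finite covers, and let $\underline\R$ be the constant sheaf on it. Then $\Om{\bullet}$ is a complex of sheaves on $X_\sub$. In this section $q$ may be $\infty$ or $\omega$. The comparison of $H^k(X_\sub,\underline\R)$ with singular cohomology is known, see \cite[Section~7.2]{HKO} and the references there. We include it because it follows at once from Lemma~\ref{lem:balls}.

\begin{thm}\label{thm:sheaf}
Let $X$ be a globally subanalytic $C^p$-manifold and let $0\le q\le p-1$. There are functorial isomorphisms
\[
\mathbb H^k(X_\sub,\Om{\bullet})\cong H^k(X_\sub,\underline\R)\cong H^k_\sing(X,\R).
\]
If $q$ is finite, the canonical map $\HdR{k}(X)\to\mathbb H^k(X_\sub,\Om{\bullet})$ is an isomorphism.
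\end{thm}

\begin{proof}
By Lemma~\ref{lem:balls}, a morphism of presheaves that is bijective on all balls induces an isomorphism of the associated sheaves on $X_\sub$. So Proposition~\ref{prop:poincare} shows that $\underline\R\to\Om{\bullet}$ is a quasi-isomorphism. This gives the first isomorphism.

Let $i:X\to X_\sub$ be the natural morphism of sites, where $X$ has its usual topology and constant sheaf $\R_X$. The sheaf $R^ki_*\R_X$ is associated with the presheaf $U\mapsto H^k(U,\R_X)$, and $H^k(U,\R_X)=H^k_\sing(U,\R)$ since $U$ is a manifold \cite[Chapter~5]{War}. Evaluating on balls, we see that $\underline\R\to Ri_*\R_X$ is a quasi-isomorphism. This gives the second isomorphism. Both are compatible with pull-back along definable $C^p$-maps, the first by Proposition~\ref{prop:stokes}\,(1).

Finally, let $q$ be finite. Choose a quasi-isomorphism $\Om{\bullet}\to I^\bullet$ to a complex of injective sheaves of real vector spaces in non-negative degrees. Injective sheaves have surjective restriction maps, so $I^\bullet$ has the Mayer--Vietoris property. For a ball $B$ the first part gives $H^k(I^\bullet(B))\cong H^k_\sing(B,\R)$. Hence $\Om{\bullet}(B)\to I^\bullet(B)$ is a quasi-isomorphism by Proposition~\ref{prop:poincare}. By Lemmas~\ref{lem:forms} and~\ref{lem:induction}, so is $\Om{\bullet}(X)\to I^\bullet(X)$.
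\end{proof}

\begin{finrem}
In the proof of Theorem~\ref{thm:main}, constructibility of integrals enters only through the operator $K$, and finiteness of $q$ only through Lemma~\ref{lem:forms}. We do not address the question, raised in \cite[Remark~6.8]{HKO}, whether that theorem holds for $q=\omega$ on non-compact manifolds.
\end{finrem}

\end{document}
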